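\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of the Fox--Wei bound on the number of cliques
in graphs with a forbidden minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Wei proved that an $n$-vertex graph without a $K_t$-minor has at most
$3^{2t/3+o(t)}n$ cliques, and that this is tight for $n\ge 4t/3$. We give a
short proof. Unless a graph is the complement of a matching, it has a vertex
whose deletion keeps at least $5/7$ of the cliques. In a very dense graph, the
deleted vertices can be contracted in pairs so that each pair doubles the number
of cliques, and $2(5/7)^2>1$. The same argument gives the extensions of Fox and
Wei to other forbidden minors and to minor-closed families. A refinement
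reduces the $o(t)$ term to $O(\log^2 t)$.
\end{abstract}

\section{Introduction}

By theorems of Tur\'an \cite{Tu} and Zykov \cite{Zy}, a complete multipartite
graph has both the most edges and the most cliques among $K_t$-free graphs of a
given order. Far fewer of either are possible if $K_t$ is excluded as a
\emph{minor}, that is, if no sequence of deletions and edge contractions
produces it. Improving on work of Mader \cite{Ma}, Kostochka \cite{Ko} and
Thomason \cite{Th} showed that every nonempty $K_t$-minor free graph contains a
vertex of degree $O(t\sqrt{\log t})$. This is the only outside result used in
our main proof.

For fixed $t$, the number of cliques in such a graph is at most linear in the
number of vertices, as was shown by Norine, Seymour, Thomas, and Wollan
\cite{NSTW} and by Reed and Wood \cite{RW}. Wood \cite{Wo} asked whether the
dependence on $t$ is only exponential. After progress by Fomin, Oum, and
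Thilikos \cite{FOT}, Lee and Oum \cite{LO} showed that it is. Fox and Wei
\cite{FW} then found the base of the exponential.

\begin{thm}[Fox and Wei]\label{main}
A $K_t$-minor free graph with $n\ge1$ vertices contains at most
$3^{2t/3+o(t)}n$ cliques. For every $n\ge 4t/3$, some such graph contains at
least $3^{2t/3-o(t)}n$ cliques.
\end{thm}

Their proof encodes cliques by a peeling process in the style of Kleitman and
Winston \cite{KW}, bounds the length and the number of the encodings, and treats
three ways in which the process can stop. It also needs a formula for the
largest clique minor of a very dense graph, proved with Dirac's theorem, and an
inductive bound on the number of cliques in terms of the order and the clique
number. Later work on cliques of a given order \cite{SW} and on maximal cliques
\cite{HZ} follows the same plan.

In this paper we give a proof that needs none of these steps. Call a graph a
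\emph{co-matching} if its complement has maximum degree at most one. Let $c(G)$
be the number of cliques in $G$, including the empty one, and let $\mu(G)$ be
the maximum of $c(M)$ over all co-matchings $M$ that are minors of $G$. Theorem
\ref{main} follows in a few lines from the next statement.

\begin{thm}\label{reduction}
If $G$ has $n\ge1$ vertices and no $K_t$-minor, then $c(G)\le 2^{o(t)}\mu(G)n$.
\end{thm}

There are two ingredients. In Subsection \ref{secdense}, a single extremal
choice gives a very dense induced subgraph with many cliques. In Subsection
\ref{seccomatching}, we delete vertices from it until a co-matching remains, and
recover the lost cliques by contracting the deleted vertices in pairs.

Theorem \ref{reduction} is implicit in Sections 3 and 4 of \cite{FW}, which are
the closest earlier work. There Fox and Wei use a second and longer argument to
prove the following generalization of Theorem \ref{main}. Write $x(H)$ for the
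largest number of disjoint nonadjacent pairs of vertices in $H$.

\begin{thm}[Fox and Wei]\label{family}
Let $H_1,\dots,H_\ell$ be connected graphs, where $H_i$ has $t_i\ge2$ vertices,
and let $t=\min t_i$. Let $\mu^*$ be the maximum of $3^a2^b$ over all integers
$a,b\ge0$ such that, for each $i$,
\[ 2a+b<t_i \quad\text{or}\quad 3a+2b<2t_i-x(H_i). \]
A graph with $n\ge1$ vertices and no $H_i$ as a minor contains at most
$2^{o(t)}\mu^*n$ cliques, which is tight for $n\ge4t/3$. If $\ell=1$ and
$x=x(H_1)$, the bound is $2^{o(t)}\max(3^{(2t-x)/3},2^t)\,n$, and it is tight
for $n\ge\max(4t/3-2x/3,\,t)$.
\end{thm}

From that argument we take the idea of reducing to a co-matching by contracting
dominating edges, and the count showing that such edges are plentiful. The
constant $2/7$ also appears there, at the end of the analysis of a linear
program \cite[Lemma 3.3]{FW}. What we add is the extremal choice, which replaces
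peeling; a count on three vertices, which replaces the linear program; and the
device of deleting first and contracting afterwards, which removes the need for
the second moment estimate of \cite[Lemma 3.1]{FW}.

\vspace{0.2cm}
\noindent{\bf Organization:} Section \ref{secmain} contains the entire proof of
Theorems \ref{main} and \ref{reduction}. We deduce Theorem \ref{family} in
Section \ref{secfamily}. In Section \ref{secerror} we improve the $o(t)$ term in
all three theorems to $O(\log^2t)$, and the last section has some remarks.
Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and $\log$
means $\log_2$. We assume $t\ge2$, and every $o(t)$ term depends on $t$ alone.

\section{Counting cliques in $K_t$-minor free graphs}\label{secmain}

We first pass from an arbitrary graph to a very dense one, then from a very
dense graph to a co-matching, and finally count the cliques of a co-matching.
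Say that $u$ \emph{misses} $v$ if $uv$ is not an edge. In particular, every
vertex misses itself.

\subsection{Passing to a very dense graph}\label{secdense}

We use the familiar device of charging a fixed price for each vertex.

\begin{lem}\label{dense}
Let $D\ge4$. Every graph $G$ has an induced subgraph $F$ in which each vertex
misses at most $D$ vertices, and which satisfies
$c(G)\le D^{(|G|-|F|)/D}c(F)$.
\end{lem}

\begin{proof}
Let $q=D^{-1/D}$, and choose an induced subgraph $F$ maximizing $q^{|F|}c(F)$.
Comparing $F$ with $G$ gives the inequality. By maximality, deleting any $k$
vertices from $F$ leaves at most $q^kc(F)$ cliques. So if $v$ misses $k$
vertices of $F$, then at most $qc(F)$ cliques avoid $v$ and at most $q^kc(F)$
contain it. Hence $q+q^k\ge1$. As $(1-1/D)^D\ge1/4\ge q^D$, we have
$q\le1-1/D$. Therefore $q^k\ge1/D=q^D$, and $k\le D$.
\end{proof}

\subsection{Passing to a co-matching}\label{seccomatching}

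\begin{lem}\label{twosevenths}
A graph that is not a co-matching has a vertex that lies in at most $2/7$ of
its cliques.
\end{lem}

\begin{proof}
Take distinct vertices $v,u,w$ such that $v$ misses $u$ and $w$, and let $c_y$
be the number of cliques containing a vertex $y$. The following four families of
cliques are disjoint: those containing $v$, those containing none of $v,u,w$,
those containing $u$, and those containing $w$ but not $u$. Removing $v$ from
the cliques that contain it shows that the second family has at least $c_v$
members. Removing $u$ from the cliques that contain both $u$ and $w$ shows that
the fourth has at least $c_w/2$. The number of cliques is thus at least
\[ c_v+c_v+c_u+\tfrac12c_w\ \ge\ \tfrac72\min(c_v,c_u,c_w).\qedhere \]
\end{proof}

\begin{lem}\label{pairing}
If each vertex of a graph $F$ misses at most $D$ vertices, then
$c(F)\le2^{D^2/2}\mu(F)$.
\end{lem}

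\begin{proof}
Repeatedly delete a vertex given by Lemma \ref{twosevenths} until a co-matching
$M$ remains, and let $R$ be the set of deleted vertices. Since $(7/5)^2<2$,
\[ c(F)\le(7/5)^{|R|}c(M)\le2^{|R|/2}c(M). \]

Call $uv$ a \emph{dominating edge} if no vertex of $F$ misses both $u$ and $v$.
It is indeed an edge, because $u$ misses itself. Each $u$ forms a dominating
edge with all but at most $D^2$ vertices. We can therefore choose disjoint
dominating edges in $R$ greedily until at most $D^2$ vertices of $R$ are left.
Delete these leftover vertices and contract the chosen edges. This adds to $M$
at least $(|R|-D^2)/2$ vertices, each of which is adjacent to all other vertices
and so doubles the number of cliques. The result is a co-matching, and hence
\[ \mu(F)\ge2^{(|R|-D^2)/2}c(M)\ge2^{-D^2/2}c(F).\qedhere \]
\end{proof}

\subsection{Proofs of Theorems \ref{reduction} and \ref{main}}

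\begin{proof}[Proof of Theorem \ref{reduction}]
By the Kostochka--Thomason bound, repeatedly removing a vertex of minimum degree
orders the vertices so that each has at most $d=O(t\sqrt{\log t})$ later
neighbors. Let $G_v$ be the graph induced by the later neighbors of $v$. Sorting
the nonempty cliques by their first vertex gives
\begin{equation}\label{first}
c(G)=1+\sum_v c(G_v).
\end{equation}
Lemmas \ref{dense} and \ref{pairing}, with $D=4t^{1/3}$, show that
\[ c(G_v)\le D^{d/D}\,2^{D^2/2}\mu(G)=2^{O(t^{2/3}\log^{3/2}t)}\mu(G).\qedhere \]
\end{proof}

Let $M(a,b)$ be the co-matching with $a$ nonadjacent pairs and $b$ further
vertices. It has $3^a2^b$ cliques. Moreover,
\begin{equation}\label{cliqueminor}
M(a,b)\text{ has a clique minor of order }\lfloor3a/2\rfloor+b.
\end{equation}
To see this, select one vertex from each nonadjacent pair, contract
$\lfloor a/2\rfloor$ disjoint edges among the selected vertices, and delete the
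remaining selected vertex if $a$ is odd.

\begin{proof}[Proof of Theorem \ref{main}]
If $M(a,b)$ is a minor of a $K_t$-minor free graph $G$, then $3a/2+b<t$ by
\eqref{cliqueminor}. As $2<3^{2/3}$, it follows that
$3^a2^b\le3^{a+2b/3}<3^{2t/3}$. Thus $\mu(G)<3^{2t/3}$, and Theorem
\ref{reduction} gives the upper bound.

The lower bound is the known construction \cite{Wo,FW}. Let
$a=\lceil2t/3\rceil-1$. A $K_t$-minor consists of $t$ disjoint connected
\emph{branch sets}, every two joined by an edge. The branch sets of size one
form a clique, so in $M(a,0)$ there are at most $a$ of them. A $K_t$-minor would
then need at least $2t-a>2a$ vertices, so $M(a,0)$ has none. For $n\ge4t/3>2a$,
take $\lfloor n/(2a)\rfloor\ge n/(4a)$ disjoint copies of $M(a,0)$ and add
isolated vertices to reach $n$ vertices. This graph has no $K_t$-minor and has
at least $(3^a-1)n/(4a)=3^{2t/3-O(\log t)}n$ cliques.
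\end{proof}

\section{Counting cliques in minor-closed families}\label{secfamily}

To apply Theorem \ref{reduction} to other forbidden minors, we only need to know
which co-matchings contain them. The answer is Lemma 3.5 of \cite{FW}, which we
restate and prove.

\begin{lem}\label{whichminors}
Let $H$ have $t$ vertices and let $x=x(H)$. Then $H$ is a minor of $M(a,b)$ if
and only if $2a+b\ge t$ and $3a+2b\ge2t-x$.
\end{lem}

\begin{proof}
Suppose that $H$ is a minor of $M(a,b)$, so that $2a+b\ge t$. Let $s$ be the
number of branch sets of size one. At most $x$ nonadjacent pairs of $M(a,b)$
consist of two such branch sets, so $s\le a+b+x$. Hence
$2a+b\ge2t-s\ge2t-a-b-x$, which is the second inequality.

Now suppose that both inequalities hold. If $a\le x$, then $H$ is a subgraph of
$M(a,t-2a)$ and hence of $M(a,b)$. If $a>x$, set aside $x$ nonadjacent pairs. By
\eqref{cliqueminor}, the rest has a clique minor of order
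$\lfloor3(a-x)/2\rfloor+b\ge t-2x$. So $M(x,t-2x)$, which contains $H$, is a
minor of $M(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
A graph $G$ with no $H_i$ as a minor has no $K_t$-minor, and $\mu(G)\le\mu^*$ by
Lemma \ref{whichminors}. The upper bound follows from Theorem \ref{reduction}.

For tightness, let $(a,b)$ attain $\mu^*$ and choose $i$ with $t_i=t$. Since
$2a+b\le\frac23(3a+2b)$, the graph $M(a,b)$ has fewer than
$\max(4t/3-2x(H_i)/3,\,t)\le4t/3$ vertices. Whenever $n\ge2a+b$, take as many
disjoint copies of $M(a,b)$ as fit and add isolated vertices. This gives
$\Omega(\mu^*n/t)$ cliques, and no forbidden minor appears because all of them
are connected.

Finally, let $\ell=1$. If $2a+b<t$ then $3^a2^b<2^t$, and if $3a+2b<2t-x$ then
$3^a2^b<3^{(2t-x)/3}$. The pairs $(0,t-1)$ and $(\lceil(2t-x)/3\rceil-1,0)$
attain these two bounds to within a factor of $3$.
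\end{proof}

\section{Improving the error term}\label{secerror}

The proofs in \cite{FW} give an error term of $O(t^{1/2}\log^{5/4}t)$ in Theorem
\ref{main} and $t^{3/4+o(1)}$ in Theorem \ref{family}. We obtain $O(\log^2t)$ by
also reusing the vertices discarded in Lemma \ref{dense}. Shi and Wei \cite{SW}
similarly build extra branch sets from the vertices discarded during peeling. In
view of \eqref{first}, it suffices to apply the following lemma to each $G_v$.

\begin{lem}\label{logsquared}
Every graph $G$ on $m\ge2$ vertices satisfies $c(G)\le2^{O(\log^2m)}\mu(G)$.
\end{lem}

\begin{proof}
Let $f(D)$ be the supremum of $c(G)/\mu(G)$ over all graphs in which each vertex
misses at most $D$ vertices. It is finite by Lemma \ref{pairing}. We show that
$f(2D)\le D^6f(D)$ whenever $D=2^j$ for an integer $j\ge6$. This gives
$f(2^j)\le2^{3j^2}f(64)$, and the lemma follows on taking
$j=\max(6,\lceil\log m\rceil)$.

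Suppose that each vertex of $G$ misses at most $2D$ vertices. We claim that
every set $U$ of at least $6D$ vertices contains a connected set of size at most
$j+3$ in which every vertex of $G$ has a neighbor. Fix $v\in U$. The set $A$ of
neighbors of $v$ in $U$ has size at least $4D$, so each vertex misses at most
half of $A$. Sample $j+2$ vertices of $A$ independently and uniformly. The
expected number of vertices that miss $v$ and all the samples is at most
$2D\cdot2^{-j-2}<1$. For some outcome, $v$ and the samples form the required
set.

Take $F$ from Lemma \ref{dense} with parameter $D$. Greedily choose disjoint
sets as in the claim from $V(G)\setminus V(F)$ until fewer than $6D$ of these
vertices are left. If $k$ sets are chosen, then $|G|-|F|<6D+k(j+3)$. Each set
contracts to a vertex adjacent to all others, so $\mu(G)\ge2^k\mu(F)$. As
$j(j+3)\le2^j=D$, we conclude that
\[ c(G)\le D^6\,2^{kj(j+3)/D}c(F)\le D^6\,2^kf(D)\mu(F)\le D^6f(D)\mu(G).
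\qedhere \]
\end{proof}

\begin{rem}
With Lemma \ref{logsquared}, any polynomial bound on the minimum degree can
replace the Kostochka--Thomason theorem. One follows from a standard argument
that begins as in \cite{Ma}. Let $k=3\binom{t+1}2$, and let $G$ be minor-minimal
among nonempty graphs with at least $k|G|$ edges. Then $G$ has exactly $k|G|$
edges and no isolated vertex, and each edge lies in at least $k$ triangles. So
some neighborhood induces a nonempty graph $J$ with at most $2k$ vertices and
minimum degree at least $k$. Among any three vertices of $J$, two have at least
$k/3$ common neighbors. By the Ramsey bound $R(3,t)\le\binom{t+1}2$ \cite{ES},
there are $t$ vertices every two of which have at least $k/3=t+\binom t2$ common
neighbors. Joining them greedily by paths of length two gives a $K_t$-minor.
Hence nonempty $K_t$-minor free graphs have minimum degree less than $2k$.
\end{rem}

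\section{Concluding remarks}

Theorem \ref{reduction} also covers the range $t\le n<4t/3$. If $M(a,b)$ is a
minor of a $K_t$-minor free graph on $n$ vertices, then
\[ 3^a2^b=(9/8)^{2a+b}(4/3)^{3a+2b}\le(9/8)^n(4/3)^{2t}. \]
The graph therefore has at most $3^{2(n-t)}2^{4t-3n+o(t)}$ cliques, which is the
bound of \cite[Theorem 3.6]{FW}.

For $n\ge4t/3$, the upper and lower bounds in Theorem \ref{main} now differ by a
factor of $t^{O(\log t)}$. The proof of Lemma \ref{logsquared} loses a
polynomial factor at each of about $\log t$ scales, and we do not know whether
the total loss can be made polynomial. The exact maximum was found by Wood
\cite{Wo1} for $t\le9$.

Fox and Wei \cite{FW,FW2} conjecture that Theorem \ref{main} remains true when
only subdivisions of $K_t$ are excluded. Lemmas \ref{dense} and
\ref{twosevenths} use only vertex deletions and remain available in that
setting. The contractions in Lemma \ref{pairing} can create a subdivision, so
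that step would need a replacement.

\end{document}
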